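\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pr}{pr}
\newcommand{\oEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Coend}{\mathcal{C}\mathit{oend}}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cH}{\mathcal{H}}
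\newcommand{\cO}{\mathcal{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}
\title{$A_\infty$-coderivations and the brace structure\\ on Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebra that is flat over a commutative ring, we prove that the $A_\infty$-coderivation complex of any projective bimodule resolution is a model for the derived Hochschild complex as a brace algebra. No coassociativity is assumed. For the bar resolution we construct the $B_\infty$-morphism conjectured by Lowen and Van den Bergh. Flatness cannot be omitted: the Ext algebra of the diagonal bimodule may contain a noncommutative free algebra. We also extend the coderivation description of cohomology to exact monoidal categories without projectives, and deduce that Hermann's loop bracket is a Gerstenhaber bracket.
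\end{abstract}

\maketitle

\section{Introduction}

Negron, Volkov, and Witherspoon~\cite{NVW} showed that any projective bimodule resolution $P$ of an algebra $A$ over a field is an $A_\infty$-coalgebra. Their main result~\cite[Theorem~4.1.1]{NVW}, which extends work of Stasheff~\cite{Stasheff}, is an isomorphism of Gerstenhaber algebras between $\mathrm{HH}^*(A)$ and the outer $A_\infty$-coderivations of $P$. The latter form the cohomology of the complex $\g(P)$ of bimodule derivations of the cobar construction $\Omega P$. Both $\g(P)$ and the Hochschild complex carry brace operations. These encode the deformation theory and the action of the little disks operad, which the Gerstenhaber algebra alone does not determine.

Two later papers go further. Lowen and Van den Bergh~\cite{LV} construct the $B_\infty$-algebra $\g(P)$ in an abelian monoidal category with enough projectives, all flat on one side. They identify it with the Hochschild complex, in the homotopy category of $B_\infty$-algebras, when $A$ is projective over the ground ring and $P$ is a \emph{strictly} coassociative and counital dg coalgebra~\cite[Theorem~1.2]{LV}. For the bar resolution they conjecture that the natural map of dg Lie algebras extends to a $B_\infty$-morphism~\cite[Section~1]{LV}. Volkov and Witherspoon~\cite{VW} extend the cohomological theorem to exact monoidal categories whose unit has a projective power flat resolution. For such categories they answer Hermann's question~\cite[Question~5.2.15]{Hermann} whether the loop bracket is a Gerstenhaber bracket.

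In this paper we prove that $\g(P)$ and the Hochschild complex are joined by strict quasi-isomorphisms of brace algebras, for every projective resolution and every weakly counital $A_\infty$-coalgebra structure on it (Theorem~\ref{main}). Here $A$ may be any dg algebra that is flat over a commutative ring. If relative resolutions are used, it may be any algebra at all. The proof includes an explicit formula for the morphism conjectured in~\cite{LV} (Theorem~\ref{sigma}). In the monoidal setting we dispense with projectives (Theorem~\ref{exact}), and so answer Hermann's question about the bracket without the hypothesis of~\cite{VW} (Corollary~\ref{loop}).

One would like the main theorem to hold for projective resolutions of all algebras over all commutative rings. This is false already in cohomology. For $A=\mathbb F[t,x,y]$ over its subring $\mathbb F[t,tx,ty]$, the algebra $\Ext^*_{A^e}(A,A)$ contains a free algebra on two generators (Theorem~\ref{nonflat}). One might also hope for a single $B_\infty$-quasi-isomorphism from the Hochschild complex to $\g(P)$ for every $P$. Example~\ref{matrix} shows that none need exist.

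Several of our tools come from earlier work. Lemma~\ref{extend} is a relative form of the obstruction argument in~\cite{NVW,LV}. Comparing two complexes by restriction from a third is a method of Keller~\cite{KellerB}, also used in~\cite{LV}. The operad map of Section~\ref{sec:dual} is a dg version of one considered by Lindell~\cite{Lindell} for corings. Abstract constructions of $E_2$-type structures on the derived endomorphisms of a monoidal unit are given in~\cite{Lurie,Shoikhet}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:res} we show that the brace algebra $\g(P)$ does not depend on choices, and we describe bar constructions. The main theorem and the counterexamples are in Section~\ref{sec:main}, and exact monoidal categories are treated in Section~\ref{sec:exact}.

We fix a commutative ring $\kk$. Algebras are unital, and $A^e=A\ot_\kk A^{\op}$. Gradings are cohomological, the suspension $s$ has degree $-1$, and the Koszul sign rule is in force. We write $\partial$ for the differential of a Hom complex and $\sim$ for homotopy. A complex of $\kk$-modules is \emph{flat} if tensoring with it preserves quasi-isomorphisms. A dg module $X$ is \emph{cofibrant} if it is projective as a graded module and $\Hom(X,-)$ preserves quasi-isomorphisms.

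\section{Brace algebras and $A_\infty$-coderivations}\label{sec:prelim}

In this section we recall how an operad gives rise to a brace algebra, and apply this to Hochschild cochains and to $A_\infty$-coderivations. See~\cite{GV,GJ,KS,LV} for details.

\subsection{Operads with multiplication}

Let $\cO$ be a nonsymmetric dg operad, with components $\cO(n)$ for $n\geq0$. For elements of $\g=\prod_n\cO(n)$, the \emph{brace} $f\{g_1,\dots,g_r\}$ is the sum of all composites $f(1,\dots,1,g_1,1,\dots,1,g_r,1,\dots,1)$. A \emph{multiplication} is an element $m\in\prod_{n\geq2}\cO(n)$ of degree $1$ with $\partial m+m\{m\}=0$. It defines operations
\[
Df=\partial f+m\{f\}-(-1)^{|f|}f\{m\},\qquad m_l(f_1,\dots,f_l)=m\{f_1,\dots,f_l\}\quad(l\geq2).
\]
With these and the braces, $\g=\g(\cO,m)$ is a \emph{brace algebra}. By this we mean that $\g[-1]$ is an algebra over the minimal operad of~\cite{KS}, a model for the little disks operad. A \emph{strict} morphism is a chain map that preserves the braces and the $m_l$. Two brace algebras are \emph{equivalent} if they are joined by a zigzag of strict quasi-isomorphisms.

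The tensor coalgebra $\cH(\cO,m)=\bigoplus_{r\geq0}\g^{\ot r}$ is a dg bialgebra. Denote its counit by $\epsilon$ and its projection onto $\g$ by $\pr$. Its product is the coalgebra map with
\[
\pr\big([f]\cdot[g_1|\cdots|g_r]\big)=f\{g_1,\dots,g_r\}\quad(r\geq0),\qquad \pr(1\cdot[g])=g,
\]
and with $\pr$ equal to zero on all other products of two words. Its differential is $\partial$ plus the graded commutator with $[m]$. A dg bialgebra structure on the tensor coalgebra of $\g$ is called a \emph{$B_\infty$-structure} on $\g$, and a \emph{$B_\infty$-morphism} is a map of such dg bialgebras. Its linear part, the restriction to $\g$, is a map of dg Lie algebras. We call the morphism a quasi-isomorphism if its linear part is one.

We use the following standard fact repeatedly~\cite[Theorem~5.5.11]{Weibel}.

\begin{lemma}\label{filt}
Let $X=F^0X\supset F^1X\supset\cdots$ be a filtered complex with $X=\varprojlim X/F^pX$, and let $Y$ be another. A filtered chain map $X\to Y$ that induces quasi-isomorphisms on all quotients $F^p/F^{p+1}$ is a quasi-isomorphism.
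\end{lemma}

On $\g(\cO,m)$ we take $F^p=\prod_{n\geq p}\cO(n)$, so that $F^p/F^{p+1}=(\cO(p),\partial)$. Thus a map of operads with multiplication that is a quasi-isomorphism in each arity induces a strict quasi-isomorphism of brace algebras.

For a dg algebra $\Lambda$, the endomorphism operad $\oEnd(s\Lambda)$ has the multiplication $m(sa,sb)=(-1)^{|a|}s(ab)$. We put
\[
\CC(\Lambda)=\g(\oEnd(s\Lambda),m),\qquad \cH(\Lambda)=\cH(\oEnd(s\Lambda),m).
\]
Then $\CC(\Lambda)$ is the Hochschild cochain complex $C^*(\Lambda,\Lambda)[1]$.

\subsection{The complex of $A_\infty$-coderivations}

Let $(\sQ,\ot,\one)$ be either the monoidal dg category of dg bimodules over a dg algebra, or that of bounded above complexes over a $\kk$-linear additive monoidal category. For $P$ in $\sQ$, put $\g(P)=\prod_{n\geq0}\Hom_\sQ(P,P^{\ot n})$ and
\[
(f\circ g)_n=\sum_{a+i+b=n}(1^{\ot a}\ot f_i\ot1^{\ot b})g_{a+1+b},\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f .
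\]

\begin{Def}[\cite{NVW}]
An \emph{$A_\infty$-coalgebra} structure on $P$ is an element $\delta=(\delta_n)_{n\geq2}$ of degree $1$ in $\g(P)$ with $\partial\delta+\delta\circ\delta=0$. It is \emph{weakly counital} for a chain map $\mu:P\to\one$ of degree $-1$ if $\mu^{\ot2}\delta_2=\mu$ and $\mu^{\ot n}\delta_n=0$ for $n>2$.
\end{Def}

The component $\delta_1$ of~\cite{NVW} is here the differential of $P$. The condition on $\delta_2$ gives
\begin{equation}\label{musign}
\mu^{\ot(a+2+b)}(1^{\ot a}\ot\delta_2\ot1^{\ot b})=(-1)^b\mu^{\ot(a+1+b)}.
\end{equation}

The complexes $\Hom_\sQ(P,P^{\ot n})$ form the endomorphism operad $\Coend(P)$ of $P$ in $\sQ^{\op}$. In it $g\{f\}=(-1)^{|f||g|}f\circ g$. Hence $-\delta$ is a multiplication, and $\g(P)$ is a brace algebra with differential $\partial+[\delta,-]$. For $A$-bimodules, $\g(P)$ is the complex $\Der_\sQ(\Omega P)$ of~\cite{NVW}, where $\Omega P=\prod_nP^{\ot_An}$. Its cocycles are the $A_\infty$-coderivations, its coboundaries are the inner ones, and the $m_l$ are the operations of~\cite[Section~2.4]{NVW} up to sign.

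We write $\cH(P)$ for $\cH(\Coend(P),-\delta)$ with the \emph{opposite} product. This is the co-Hochschild $B_\infty$-structure of~\cite{LV}, and its Lie bracket is the commutator $[f,g]$ above. Whenever we speak of $B_\infty$-morphisms to or from $\g(P)$, we mean this structure.

\section{$A_\infty$-coalgebra structures on resolutions of the unit}\label{sec:res}

In this section we show that the brace algebra $\g(P)$ depends neither on the resolution nor on $\delta$. We need only the following property of a resolution.

\subsection{Extending an $A_\infty$-coalgebra structure}

\begin{Def}
An object $P$ with a chain map $\mu:P\to\one$ of degree $-1$ is \emph{admissible} if $\mu^{\ot n}_*:\Hom_\sQ(P,P^{\ot n})\to\Hom_\sQ(P,\one)$ is a surjective quasi-isomorphism, of degree $-n$, for all $n\geq1$.
\end{Def}

\begin{lemma}\label{extend}
Let $\mu:R\to\one$ be a chain map of degree $-1$, and let $S\subset R$ be a subcomplex that is a graded direct summand. Suppose that $\mu^{\ot n}_*:\Hom_\sQ(R/S,R^{\ot n})\to\Hom_\sQ(R/S,\one)$ is a surjective quasi-isomorphism for all $n\geq2$. Then every $A_\infty$-coalgebra structure on $S$ that is weakly counital for $\mu|_S$ extends to a weakly counital one on $R$. In particular, every admissible object has such a structure.
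\end{lemma}

\begin{proof}
Let $K_n$ be the complex of maps $g:R\to R^{\ot n}$ with $g|_S=0$ and $\mu^{\ot n}g=0$. It is acyclic by hypothesis. Suppose that $\delta_i$ has been extended for $2\leq i<n$, so that the required equations hold in arities less than $n$. By surjectivity there is an extension $\delta_n':R\to R^{\ot n}$ of the given map on $S$ that satisfies the counit condition.

Put $\delta'=\delta_2+\dots+\delta_{n-1}+\delta'_n$ and $\omega=\partial\delta'+\delta'\circ\delta'$. Since $\delta'$ is odd, $(\delta'\circ\delta')\circ\delta'=\delta'\circ(\delta'\circ\delta')$, and so $\partial\omega=\omega\circ\delta'-\delta'\circ\omega$. As $\omega_i=0$ for $i<n$, we get $\partial\omega_n=0$. Clearly $\omega_n|_S=0$. Also $\mu^{\ot n}\partial\delta'_n=0$. By the counit conditions and~\eqref{musign}, the map $\mu^{\ot n}$ kills each term of $(\delta'\circ\delta')_n$ if $n\neq3$, while for $n=3$ the two terms give $\mu$ and $-\mu$. Thus $\omega_n$ is a cocycle in $K_n$. Write $\omega_n=\partial g$ with $g\in K_n$, and take $\delta_n=\delta'_n-g$. The last assertion is the case $S=0$.
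\end{proof}

\subsection{Independence of choices}

The next proposition is known in the settings of~\cite{NVW,LV,VW}. We include a proof under the present hypothesis.

\begin{prop}\label{proj}
If $P$ is an admissible weakly counital $A_\infty$-coalgebra, then $f\mapsto f_0$ is a quasi-isomorphism $\g(P)\to\Hom_\sQ(P,\one)$.
\end{prop}

\begin{proof}
The map is surjective with kernel $F^1$. By Lemma~\ref{filt}, it suffices to show that $F^n/F^{n+2}$ is acyclic for odd $n$. Equivalently,
\[
[\delta_2,-]:\Hom_\sQ(P,P^{\ot n})\to\Hom_\sQ(P,P^{\ot(n+1)})
\]
should be bijective in cohomology. The maps $(1\ot\mu)\delta_2$, $-(\mu\ot1)\delta_2$, and $1_P$ have the same composite with $\mu$, so they are homotopic. For a cocycle $f:P\to P^{\ot n}$ with $n$ odd, equation~\eqref{musign} now gives
\[
\mu^{\ot(n+1)}[\delta_2,f]=\mu^{\ot n}f\,\big(1-(1\ot\mu)\delta_2+(\mu\ot1)\delta_2\big)\sim-\mu^{\ot n}f .
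\]
The claim follows because $\mu^{\ot n}_*$ and $\mu_*^{\ot(n+1)}$ are quasi-isomorphisms.
\end{proof}

In the following theorem, $\phi$ need not respect the coalgebra structures.

\begin{theorem}\label{invariance}
Let $(P,\mu,\delta)$ and $(P',\mu',\delta')$ be admissible weakly counital $A_\infty$-coalgebras, and let $\phi:P\to P'$ be a chain map of degree $0$ with $\mu'\phi\sim\mu$. Suppose that the induced maps
\[
\Hom_\sQ(P,P^{\ot n})\longrightarrow\Hom_\sQ(P,P'^{\ot n})\longleftarrow\Hom_\sQ(P',P'^{\ot n})\qquad(n\geq0)
\]
are quasi-isomorphisms, as happens when $\phi$ is a homotopy equivalence. Then there are strict quasi-isomorphisms of brace algebras $\g(P')\leftarrow\mathfrak h\to\g(P)$. Under Proposition~\ref{proj} they induce $\phi^*$ in cohomology.
\end{theorem}

\begin{proof}
Let $R$ be the cone of $(1,-\phi):P\to P\oplus P'$. It contains $S=P\oplus P'$, and $R/S=P[1]$. The inclusion of $P'$ in $R$ is a homotopy equivalence, and its composite with $\phi$ is homotopic to the inclusion of $P$. Hence, for both $X=P$ and $X=P'$, we have quasi-isomorphisms
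\begin{equation}\label{cyl}
\Hom_\sQ(X,X^{\ot n})\longrightarrow\Hom_\sQ(X,R^{\ot n})\longleftarrow\Hom_\sQ(R,R^{\ot n}).
\end{equation}
A homotopy between $\mu'\phi$ and $\mu$ extends $(\mu,\mu'):S\to\one$ to a chain map on $R$. The hypothesis of Lemma~\ref{extend} holds by~\eqref{cyl} and the admissibility of $P$. So the direct sum of $\delta$ and $\delta'$ extends to an $A_\infty$-coalgebra structure $\delta_R$ on $R$.

Let $\cO(n)$ consist of the maps $R\to R^{\ot n}$ that carry $P$ into $P^{\ot n}$ and $P'$ into $P'^{\ot n}$. This is a dg suboperad of $\Coend(R)$ containing the components of $\delta_R$. Put $\mathfrak h=\g(\cO,-\delta_R)$. Restriction gives maps of operads with multiplication from $\cO$ to $\Coend(P)$ and to $\Coend(P')$. In the exact sequence
\[
0\to\cO(n)\to\Hom_\sQ(R,R^{\ot n})\to\bigoplus_{X=P,P'}\frac{\Hom_\sQ(X,R^{\ot n})}{\Hom_\sQ(X,X^{\ot n})}\to0
\]
the last complex is acyclic by~\eqref{cyl}, so the inclusion of $\cO(n)$ is a quasi-isomorphism. By~\eqref{cyl} again, both restrictions $\cO(n)\to\Hom_\sQ(X,X^{\ot n})$ are quasi-isomorphisms, and Lemma~\ref{filt} applies. Finally, a cocycle $g\in\mathfrak h$ satisfies $g_0|_P\sim(g_0|_{P'})\phi$.
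\end{proof}

\subsection{Bar constructions}\label{sec:bar}

Let $\rho:\Lambda\to A$ be a map of dg algebras. Let $B=\bigoplus_{n\geq0}(s\Lambda)^{\ot n}$ be the bar coalgebra of $\Lambda$, with coproduct $\Delta$, counit $\epsilon$, and differential $b$. Write $\star$ for the convolution of maps from $B$ to an algebra. Define $\theta:B\to A$ by $\theta(sa)=\rho(a)$, and by zero on words of length other than $1$. Then $d_A\theta+\theta b+\theta\star\theta=0$.

Consider the graded $A$-bimodule and the map of degree $1$
\[
Q_\rho=A\ot_\kk s^{-1}B\ot_\kk A,\qquad \iota:B\to Q_\rho,\quad \iota(c)=1\ot s^{-1}c\ot1 .
\]
Put $\tau=\theta+\iota$, a map from $B$ to the tensor algebra $T_A(Q_\rho)$. There is a unique derivation $d$ of this algebra that extends $d_A$ and satisfies
\begin{equation}\label{twist}
d\tau=-\tau b-\tau\star\tau .
\end{equation}
Associativity of $\star$ gives $d^2\tau=0$, so $d^2=0$. On $Q_\rho$ we have $d=d_Q+\delta_2$, where
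\[
d_Q\iota=-\iota b-\theta\star\iota-\iota\star\theta,\qquad \delta_2\iota=-\iota\star\iota .
\]
Thus $(Q_\rho,d_Q)$ is the two-sided bar construction $B(A,\Lambda,A)[-1]$, and $\delta=\delta_2$ is an $A_\infty$-coalgebra structure on it. The bimodule map $\mu:Q_\rho\to A$ with $\mu\iota=\epsilon$ is a chain map, and
\begin{equation}\label{counit}
(1\ot\mu)\delta_2=1=-(\mu\ot1)\delta_2 .
\end{equation}
In particular $\mu$ is a weak counit. When $\rho$ is the identity we write $Q_\Lambda$. This is the shifted bar resolution. Its usual contraction shows that, as a map of left dg $\Lambda$-modules, $\mu:Q_\Lambda\to\Lambda$ is a split surjection and a homotopy equivalence.

\begin{lemma}\label{bar}
\begin{enumerate}
\item[(i)] The functor $\Hom_{A^e}(Q_\rho,-)$ takes a bimodule chain map that is a homotopy equivalence over $\kk$ to a quasi-isomorphism. If $\Lambda$ is cofibrant over $\kk$, then $Q_\rho$ is a cofibrant bimodule.
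\item[(ii)] The $\Lambda$-bimodule $Q_\Lambda$ is admissible.
\item[(iii)] Suppose that $A$ is flat, $\Lambda$ is cofibrant over $\kk$, and $\rho$ is a quasi-isomorphism. Then $\mu:Q_\rho\to A$ is a quasi-isomorphism, $Q_\rho$ is admissible, and there is a strict quasi-isomorphism $\g(Q_\Lambda)\to\g(Q_\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter $\Hom_{A^e}(Q_\rho,M)$ by word length. The quotients are shifts of the complexes $\Hom_\kk(\Lambda^{\ot n},M)$. Both statements follow from Lemma~\ref{filt}, since tensor powers of a cofibrant complex of $\kk$-modules are cofibrant.

(ii) The map $\mu^{\ot n}$ is a composite of maps $1\ot\mu$. Over $\kk$, each of these is a split surjection and a homotopy equivalence. Now use (i) and the identification $\Hom_{\Lambda^e}(Q_\Lambda,-)=\Hom_\kk(s^{-1}B,-)$ of graded modules.

(iii) Let $\rho_n:Q_\Lambda^{\ot_\Lambda n}\to Q_\rho^{\ot_An}$ be induced by $\rho$, with $\rho_0=\rho$. Use the ascending filtration by total word length. On each quotient, $\rho_n$ is a direct sum of maps obtained by tensoring $\rho^{\ot_\kk(n+1)}$ with a shifted tensor power of $\Lambda$. These are quasi-isomorphisms, since $A$ and $\Lambda$ are flat. Hence $\rho_n$ is a quasi-isomorphism, and therefore so is the surjection $\mu^{\ot n}:Q_\rho^{\ot_An}\to A$. By (i), $Q_\rho$ is admissible.

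For each $\Lambda$-bimodule map $f:Q_\Lambda\to Q_\Lambda^{\ot_\Lambda n}$ there is a unique $A$-bimodule map $f'$ with $f'\rho_1=\rho_nf$. By uniqueness, $f\mapsto f'$ is a map of dg operads that preserves $\delta_2$ and $\mu$. In arity $0$ it is $\rho_*:\Hom_{\Lambda^e}(Q_\Lambda,\Lambda)\to\Hom_{\Lambda^e}(Q_\Lambda,A)$, a quasi-isomorphism by (i). Since both objects are admissible, it is a quasi-isomorphism in every arity.
\end{proof}

\section{Hochschild cochains and $A_\infty$-coderivations}\label{sec:main}

In this section we compare $\g(P)$ with the Hochschild complex, and then give two examples that mark the limits of such a comparison.

\subsection{Main Theorem}

A \emph{shifted projective resolution} of a dg algebra $A$ is a cofibrant dg bimodule $P$ with a surjective quasi-isomorphism $\mu:P\to A$ of degree $-1$. This includes the resolutions of~\cite{NVW}. For an ordinary algebra $A$, a \emph{shifted relative resolution} is $P'[-1]$, where $P'\to A$ is a $\kk$-split resolution by direct summands of bimodules of the form $A\ot_\kk M\ot_\kk A$.

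Every dg algebra $A$ receives a quasi-isomorphism $\rho:\Lambda\to A$ from a dg algebra that is cofibrant over $\kk$~\cite[Proposition~2.3]{Toen}. Then $\CC(\Lambda)$ is the derived Hochschild complex of $A$. One can take $\Lambda=A$ if $\kk$ is a field, or if $A$ is an ordinary algebra that is projective over $\kk$.

\begin{theorem}\label{main}
Assume one of the following.
\begin{enumerate}
\item[(a)] $A$ is a dg algebra, flat over $\kk$, the map $\rho:\Lambda\to A$ is as above, and $P$ is a shifted projective resolution of $A$.
\item[(b)] $A=\Lambda$ is any ordinary $\kk$-algebra, $\rho$ is the identity, and $P$ is a shifted relative resolution of $A$.
\end{enumerate}
Then $P$ has a weakly counital $A_\infty$-coalgebra structure, and for every such structure:
\begin{enumerate}
\item The brace algebra $\g(P)=\Der_\sQ(\Omega P)$ is equivalent to $\CC(\Lambda^{\op})$.
\item There are $B_\infty$-quasi-isomorphisms
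\[
\CC(\Lambda)\longrightarrow\g(Q_\rho)\longleftarrow\mathfrak h\longrightarrow\g(P),
\]
of which the last two are strict. In cohomology their composite is inverse to $f\mapsto f_0$.
\end{enumerate}
\end{theorem}

The opposite algebra in (1) reflects a convention. If the factors of $P^{\ot n}$ are numbered from right to left in $\Coend(P)$, then $\CC(\Lambda^{\op})$ is replaced by $\CC(\Lambda)$. Taking linear parts in (2) gives a zigzag of quasi-isomorphisms of dg Lie algebras. Taking cohomology over a field gives~\cite[Theorem~4.1.1]{NVW}.

We prove the theorem in Section~\ref{sec:proof}, after treating the bar construction.

\subsection{Lifting cochains to $A_\infty$-coderivations}

Let $\rho:\Lambda\to A$ be any map of dg algebras, and put $Q=Q_\rho$. A word $h=[f_1|\cdots|f_r]$ in $\cH(\Lambda)$ acts on $B$ by
\[
h_B=\sum_{i_0,\dots,i_r\geq0}1^{\ot i_0}\ot f_1\ot1^{\ot i_1}\ot\cdots\ot f_r\ot1^{\ot i_r}.
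\]
The same formula, with tensor products over $A$, defines a continuous operator $x_\Omega$ on $\Omega Q$ for each $x\in\cH(Q)$. The empty word acts as the identity. We write $\sum h'\ot h''$ for the coproduct of $h$. The following properties are standard; see~\cite{GJ} for the first row.

\begin{lemma}\label{action}
For $h,k\in\cH(\Lambda)$ and $x,y\in\cH(Q)$,
\begin{align*}
\Delta h_B&=\textstyle\sum(h'_B\ot h''_B)\Delta, & (hk)_B&=h_Bk_B, & (dh)_B&=[b,h_B],\\
x_\Omega\,\mult&=\textstyle\sum\mult\,(x'_\Omega\ot x''_\Omega), & (xy)_\Omega&=x_\Omega y_\Omega, & (dx)_\Omega&=[d,x_\Omega].
\end{align*}
\end{lemma}

\begin{proof}
Cutting the output of $h_B$, or the input of $x_\Omega$, divides the $f_i$ into two consecutive groups. This gives the first column. By the first column, it suffices to check the second after projecting to $s\Lambda$, respectively after restricting to $A\oplus Q$. There it is the definition of the product. The third column follows from the second, since $b$ and $d$ are the sums of the internal differentials with $[m]_B$ and $[\delta]_\Omega$, respectively.
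\end{proof}

\begin{theorem}\label{sigma}
For $h\in\cH(\Lambda)$ with $\epsilon(h)=0$, define $\sigma(h)\in\g(Q)$ by
\[
\sigma(h)_0\,\iota=(-1)^{|h|}\theta h_B,\qquad \sigma(h)_1\,\iota=(-1)^{|h|}\iota h_B,\qquad\sigma(h)_n=0\quad(n\geq2),
\]
and put $\sigma(1)=0$. The coalgebra map $\Sigma:\cH(\Lambda)\to\cH(Q)$ with $\pr\Sigma=\sigma$ is a map of dg bialgebras. It is a $B_\infty$-quasi-isomorphism if $\rho$ is the identity, and also under the hypotheses of Lemma~\ref{bar}(iii).
\end{theorem}

For a single cochain $f$, the components of $\sigma(f)$ are the bimodule extensions of $f$ and of its coderivation on $B$. Up to sign conventions, the linear part of $\Sigma$ is therefore the map $(\sigma_0,\sigma_1)$ of~\cite[Section~1]{LV}. The case in which $\rho$ is the identity proves the conjecture made there.

\begin{proof}
Every $x\in\cH(Q)$ acts by $\epsilon(x)$ on $A$, and by $\epsilon(x)+\pr(x)$ on $Q$. Hence
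\begin{equation}\label{detect}
x_\Omega\tau=\epsilon(x)\tau+\pr(x)\iota .
\end{equation}
In particular $\pr(x)$ is determined by $\epsilon(x)$ and $x_\Omega\tau$. Taking $x=\Sigma h$, we get
\begin{equation}\label{intertwine}
(\Sigma h)_\Omega\,\tau=(-1)^{|h|}\tau h_B\qquad\text{for all }h\in\cH(\Lambda).
\end{equation}
By this and Lemma~\ref{action},
\[
(\Sigma h\cdot\Sigma k)_\Omega\,\tau=(-1)^{|h|+|k|}\tau h_Bk_B=\big(\Sigma(hk)\big)_\Omega\tau .
\]
So the coalgebra maps $h\ot k\mapsto\Sigma h\cdot\Sigma k$ and $h\ot k\mapsto\Sigma(hk)$ have the same projection to $\g(Q)$. They are therefore equal.

Next, \eqref{intertwine} and the first column of Lemma~\ref{action} give
\begin{align*}
(\Sigma h)_\Omega(\tau\star\tau)&=\sum(-1)^{|h''|}\,\big((\Sigma h')_\Omega\tau\big)\star\big((\Sigma h'')_\Omega\tau\big)\\
&=\sum(-1)^{|h'|}\,(\tau h'_B)\star(\tau h''_B)=(\tau\star\tau)h_B .
\end{align*}
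Using~\eqref{twist}, we conclude that
\begin{align*}
(d\Sigma h)_\Omega\,\tau&=(-1)^{|h|}\big(d\tau h_B-(\Sigma h)_\Omega\, d\tau\big)\\
&=(-1)^{|h|}\big(-\tau bh_B+(-1)^{|h|}\tau h_Bb\big)\\
&=(-1)^{|h|+1}\tau\,(dh)_B=(\Sigma dh)_\Omega\,\tau .
\end{align*}
Thus $d\Sigma$ and $\Sigma d$, which are coderivations along $\Sigma$, have the same projection. Hence $d\Sigma=\Sigma d$.

If $\rho$ is the identity, the chain map $f\mapsto\sigma(f)_0$ is an isomorphism $\CC(\Lambda)\to\Hom_{\Lambda^e}(Q_\Lambda,\Lambda)$. In general it is this isomorphism followed by $\rho_*$. The last assertion now follows from Lemma~\ref{bar} and Proposition~\ref{proj}.
\end{proof}

\subsection{The dual algebra of the bar resolution}\label{sec:dual}

The morphism $\Sigma$ is not strict. To obtain strict morphisms we go in the other direction, by dualizing on one side.

\begin{prop}\label{dual}
For any dg algebra $\Lambda$, the brace algebras $\g(Q_\Lambda)$ and $\CC(\Lambda^{\op})$ are equivalent.
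\end{prop}

\begin{proof}
Put $Q=Q_\Lambda$ and $E=\End_\kk(\Lambda)$. Left multiplication $\lambda:\Lambda\to E$ makes $E$ an algebra in the category $\sQ$ of dg $\Lambda$-bimodules. The dg functor $\Hom_\sQ(-,E)$ on $\sQ^{\op}$ is then lax monoidal. With $V=\Hom_\sQ(Q,E)$, we obtain a map of dg operads $\Phi:\Coend(Q)\to\oEnd(V)$, namely
\[
\Phi(f)(v_1,\dots,v_n)=(-1)^{|f|(|v_1|+\dots+|v_n|)}\,\mult\,(v_1\ot\cdots\ot v_n)f .
\]
In arity $0$ this reads $\Phi(f)=\lambda f$. Put $m_V=\Phi(-\delta_2)$ and $\g_V=\g(\oEnd(V),m_V)$. We will show that $\g_V$ is equivalent to $\CC(\Lambda^{\op})$, and that the strict morphism $\Phi:\g(Q)\to\g_V$ is a quasi-isomorphism.

Let $Z\subset E$ be the dg algebra of left $\Lambda$-linear endomorphisms, so that $Z\cong\Lambda^{\op}$. Since $Z$ centralizes $\lambda(\Lambda)$, multiplication in $E$ makes $V$ a dg $Z$-bimodule. Regard $z\in Z$ as the bimodule map $\Lambda\to E$ that sends $1$ to $z$, and define a chain map
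\[
j:sZ\to V,\qquad j(sz)=(-1)^{|z|+1}z\mu .
\]
Equation~\eqref{counit} gives
\begin{equation}\label{bimod}
m_V(j(sz),v)=zv,\qquad m_V(v,j(sz))=(-1)^{|v|+1}vz .
\end{equation}
In particular $m_V(j(sz),j(sw))=(-1)^{|z|}j(s(zw))$, so $j$ preserves multiplications. Evaluation at $1\in\Lambda$ identifies $V$ with the complex $\Hom_\Lambda(Q,\Lambda)$ of left linear maps, and identifies $j$ with a shift of $\mu^*$. Hence $j$ is injective, and $V=W\oplus N$ as complexes, where $W=j(sZ)$ and $N$ is contractible.

Let $\cO(n)\subset\Hom_\kk(V^{\ot n},V)$ consist of the maps that carry $W^{\ot n}$ into $W$. This is a suboperad containing $m_V$. In arity $n$, the inclusion $\cO\to\oEnd(V)$ has cokernel $\Hom_\kk(W^{\ot n},N)$. The restriction $\cO\to\oEnd(W)$ is surjective, with kernel $\Hom_\kk(V^{\ot n}/W^{\ot n},V)$. Both complexes are contractible, so we have strict quasi-isomorphisms
\[
\g_V\longleftarrow\g(\cO,m_V)\longrightarrow\CC(Z)\cong\CC(\Lambda^{\op}).
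\]

Now consider the restriction $r:\g_V\to M=\prod_n\Hom_\kk(W^{\ot n},V)$. Since $W$ is closed under $m_V$, the differential of $\g_V$ descends to $M$, and $r$ is a quasi-isomorphism by Lemma~\ref{filt}. By~\eqref{bimod}, $M$ is the Hochschild complex of $Z$ with coefficients in $V$. As $Z$ acts on $V$ through $E$,
\[
M\cong C^*(Z,V)\cong\Hom_\sQ\big(Q,C^*(Z,E)\big).
\]
The complex $C^*(Z,E)$ is obtained by applying $\Hom_Z(-,\Lambda)$ to the bar resolution of the left $Z$-module $\Lambda$. This module is free of rank one, so its bar resolution is homotopy equivalent to it over $Z$. Since $\End_Z(\Lambda)=\lambda(\Lambda)$, the bimodule map $\lambda:\Lambda\to C^*(Z,E)$, with values in the $0$-cochains, is a homotopy equivalence over $\kk$. By Lemma~\ref{bar}(i), the map $\lambda_*:\Hom_\sQ(Q,\Lambda)\to M$ is a quasi-isomorphism.

Finally, let $f\in\CC(\Lambda)$. We have $\mu\sigma(f)_1\iota=\pm\epsilon[f]_B=0$, so $\Phi(\sigma(f)_1)$ vanishes on $W$. Therefore
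\[
r\Phi\sigma(f)=\lambda_*\big(\sigma(f)_0\big),
\]
and $r\Phi\sigma:\CC(\Lambda)\to M$ is a quasi-isomorphism. So are $r$ and, by Theorem~\ref{sigma}, the map $\sigma:\CC(\Lambda)\to\g(Q)$. Hence $\Phi$ is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

Put $Q=Q_\rho$, which is admissible by Lemma~\ref{bar}. In case (a), both $P$ and $Q$ are shifted projective resolutions. In case (b), both are shifted relative resolutions. In either case the comparison theorem gives a homotopy equivalence $\phi:P\to Q$ with $\mu_Q\phi\sim\mu_P$. Then $\phi^{\ot n}$ is a homotopy equivalence with $\mu_Q^{\ot n}\phi^{\ot n}\sim\mu_P^{\ot n}$. Hence
\[
(\mu_P^{\ot n})_*:\Hom_\sQ(P,P^{\ot n})\to\Hom_\sQ(P,A)
\]
is a quasi-isomorphism. Choose $p\in P$ with $\mu_P(p)=1$. Then $a\mapsto\pm\,p^{\ot n}a$ is a graded $\kk$-linear section of $\mu_P^{\ot n}$. Since $P$ is a graded summand of a bimodule $A\ot_\kk M\ot_\kk A$, the displayed map is also surjective.

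Thus $P$ is admissible, and Lemma~\ref{extend} provides a weakly counital $A_\infty$-coalgebra structure. For any such structure, Theorem~\ref{invariance} gives strict quasi-isomorphisms $\g(Q)\leftarrow\mathfrak h\to\g(P)$ that induce $\phi^*$. Part (1) follows from Lemma~\ref{bar}(iii), in case (a), and Proposition~\ref{dual}. Strict morphisms also induce maps of the opposite bialgebras, so part (2) follows from Theorem~\ref{sigma}. \qed

\subsection{Examples}

We first show that flatness cannot be removed from case (a) of Theorem~\ref{main}. The resolution below is modeled on Golod's construction~\cite{Golod}.

\begin{theorem}\label{nonflat}
Let $\mathbb F$ be a field, $A=\mathbb F[t,x,y]$, and $\kk=\mathbb F[t,tx,ty]\subset A$. The Yoneda algebra $\Ext^*_{A^e}(A,A)$ contains a free associative $\mathbb F$-algebra on two generators of degree $2$. Consequently it underlies no Gerstenhaber algebra, and no shifted projective resolution of $A$ has a weakly counital $A_\infty$-coalgebra structure.
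\end{theorem}

\begin{proof}
Put $u_1=1\ot x-x\ot1$ and $u_2=1\ot y-y\ot1$. Then
\[
A^e=A[u_1,u_2]/(tu_1,tu_2),\qquad A=A^e/(u_1,u_2).
\]
The annihilator of $t$ in $A^e$ is $(u_1,u_2)$, so there is an exact sequence
\[
0\to A\xrightarrow{\ t\ }A^e\to\mathbb F[x,y,u_1,u_2]\to0 .
\]
Let $(K,d_K)$ be the Koszul complex of $u_1,u_2$ over $A^e$, graded homologically, with basis $e_J$ for $J\subset\{1,2\}$. The $u_i$ act by zero on the first term of the sequence and form a regular sequence on the last. Hence the homology of $K$ is a free $A$-module on the classes of $e_\emptyset$ and of the three cycles $te_I$ with $I\neq\emptyset$.

For each nonempty $I\subset\{1,2\}$, take a letter $z_I$ of degree $|I|+1$. Let $P'$ be the free $A^e$-module on the symbols $e_Jw$, where $w$ is a possibly empty word in these letters. Define
\[
d(e_Jw)=d_K(e_J)w\quad(J\neq\emptyset),\qquad d(e_\emptyset z_Iw)=te_Iw,\qquad d(e_\emptyset)=0 .
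\]
Since $tu_i=0$, we have $d^2=0$. The filtration by word length is finite in each degree. The first page of its spectral sequence is free over $A$ on the classes $e_\emptyset w$ and $[te_I]w$. Its differential sends $e_\emptyset z_Iw$ to $[te_I]w$, so only $Ae_\emptyset$ survives. Thus $P'$ is a free resolution of $A$, with augmentation $\mu(e_\emptyset)=1$.

For $i=1,2$, write $z_i=z_{\{i\}}$. Define $\xi_i:P'\to P'$ by $\xi_i(e_Jwz_i)=e_Jw$, and by zero on basis elements whose word does not end in $z_i$. Then $\xi_id=d\xi_i$. Indeed, $d$ alters only the beginning of a word and $\xi_i$ only the end, so only the elements $e_\emptyset z_I$ need checking, and both composites kill them. Thus $\xi_i$ defines a class in $\Ext^2_{A^e}(A,A)$.

The Yoneda product of the classes of $\xi_{i_1},\dots,\xi_{i_r}$ is represented by $\mu\xi_{i_1}\cdots\xi_{i_r}$. This cocycle takes the value $1$ on $e_\emptyset z_{i_1}\cdots z_{i_r}$ and vanishes on all other basis elements. The entries of $d$ lie in $(t,u_1,u_2)$, so every coboundary takes values in $tA$. These products are therefore linearly independent over $\mathbb F$, which proves the first assertion.

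The last assertion follows from a standard argument (cf.~\cite{BR}). A weakly counital $\delta_2$ would give a chain map $\Delta:P'\to P'\ot_AP'$ with $(\mu\ot\mu)\Delta=\mu$. For a cocycle $g$, both $(1\ot g)\Delta$ and $(g\ot1)\Delta$ would then lift the class of $g$. The identity $f(1\ot g)\Delta=(-1)^{|f||g|}g(f\ot1)\Delta$ would make the Yoneda algebra graded commutative.
\end{proof}

The next example shows that Theorem~\ref{sigma} has no analogue for a general resolution, so that the zigzag in Theorem~\ref{main}(2) is needed.

\begin{example}\label{matrix}
Let $\kk$ be a field and $A=M_2(\kk)$. As $A$ is separable, $P=A[-1]$ is a shifted projective resolution. The arity $n$ part of $\g(P)$ is one-dimensional and lies in degree $n-1$, so $\dim\g(P)^{-1}=1$. On the other hand, $\CC(A)^{-1}=sA$ is a simple module of dimension $4$ over the Lie algebra $\CC(A)^0=\End_\kk(sA)$. Hence every map of graded Lie algebras $\CC(A)\to\g(P)$ vanishes on $\CC(A)^{-1}$, and thus kills $\mathrm{HH}^0(A)=\kk$. There is no $B_\infty$-quasi-isomorphism $\CC(A)\to\g(P)$.
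\end{example}

\section{Exact monoidal categories}\label{sec:exact}

In this section $\cC$ is an essentially small $\kk$-linear exact category with a $\kk$-bilinear monoidal structure. An object $L$ is \emph{flat} if $L\ot-$ is exact, and $\cC$ has \emph{enough flat objects} if every object admits a deflation from a flat one. Everything below also holds with the sides exchanged. Following~\cite{VW}, a resolution of $\one$ is \emph{power flat} if all its tensor powers are resolutions of $\one$. The category $\cC$ may have no nonzero projectives, so we resolve the unit by pro-objects.

\subsection{Resolutions by pro-objects}

We use two known results. The first is stated in dual form.
\begin{enumerate}
\item[(P)] Let $\cC$ be idempotent complete. The cofiltered limits of conflations of $\cC$ form an exact structure on $\hC=\mathrm{Pro}(\cC)$. The subcategory $\cC$ is extension closed and inherits its original exact structure. The category $\hC^{\op}$ is of Grothendieck type~\cite{Positselski}, and hence $\hC$ has enough projectives~\cite[Corollary~5.9]{Stovicek}.
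\item[(K)] Let $\mathcal B$ be an extension closed subcategory of an exact category $\mathcal A$. Suppose that for each inflation $X\to Y$ of $\mathcal A$ with $X\in\mathcal B$, there is a map $Y\to Y'$ such that $X\to Y'$ is an inflation of $\mathcal B$. Then $D^+(\mathcal B)\to D^+(\mathcal A)$ is fully faithful~\cite[Theorem~12.1]{KellerD}. In particular Ext groups are preserved.
\end{enumerate}
A category and its idempotent completion have the same pro-objects, so (P) defines an exact category $\hC$ for every $\cC$. The tensor product extends to a monoidal structure on $\hC$ that preserves cofiltered limits in each variable.

\begin{theorem}\label{exact}
Suppose that $\cC$ has enough flat objects. Then every projective resolution $P'$ of $\one$ in $\hC$ is power flat, and $P=P'[-1]$ has a weakly counital $A_\infty$-coalgebra structure. The map $f\mapsto f_0$ induces isomorphisms
\[
\mathrm H^{n-1}(\g(P))\cong\Ext^n_{\cC}(\one,\one).
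\]
Up to equivalence, the brace algebra $\g(P)$ is independent of all choices. It is also equivalent to the brace algebra of any projective power flat resolution of $\one$ in $\cC$, if one exists.
\end{theorem}

\begin{proof}
The idempotent completion of $\cC$ is exact, with the summands of conflations of $\cC$ as its conflations~\cite[Proposition~6.13]{Buehler}. It has enough flat objects and contains $\cC$ as an extension closed subcategory. The hypothesis of (K) holds for this inclusion: one adds to $Y$ a summand that puts the cokernel in $\cC$. So we may assume that $\cC$ is idempotent complete.

Let $X\to Y$ be an inflation of $\hC$ with $X\in\cC$. Write it as a cofiltered limit of inflations $X_i\to Y_i$ of $\cC$. Since $X\in\cC$, its identity factors as $X\to X_i\to X$ for some $i$. The pushout of $X_i\to Y_i$ along $X_i\to X$ is an inflation $X\to Y'$ of $\cC$, and it equals the composite $X\to Y\to Y_i\to Y'$. By (K),
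\begin{equation}\label{sameext}
\Ext^*_\cC(\one,\one)\cong\Ext^*_{\hC}(\one,\one).
\end{equation}

A cofiltered limit $\varprojlim_jL_j$ of flat objects of $\cC$ is flat in $\hC$. Indeed, its tensor product with a limit $\varprojlim_i\zeta_i$ of conflations of $\cC$ is $\varprojlim_{j,i}L_j\ot\zeta_i$, which is again such a limit. Now let $G$ be projective in $\hC$. Like any pro-object, it is the limit of the cofiltered diagram of all maps $G\to X$ with $X\in\cC$. Each of these lifts through a deflation $L\to X$ with $L$ flat. The maps with flat target therefore form a cofiltered initial subdiagram, and $G$ is flat.

Let $\widetilde P$ be the acyclic complex obtained by augmenting $P'$, and let $X$ be a bounded above complex of flat objects. In any finite range of degrees, $X\ot\widetilde P$ agrees with a complex built from finitely many acyclic complexes $X^i\ot\widetilde P$ by shifts and cones. Hence it is acyclic~\cite[Section~10]{Buehler}. Tensor products of flat objects are flat, so we may take $X=(P')^{\ot n}$. Thus each map $(P')^{\ot(n+1)}\to(P')^{\ot n}$ induced by the augmentation of the last factor is a quasi-isomorphism. As $\hC$ is idempotent complete, the composites $(P')^{\ot n}\to\one$ have acyclic cones. So $P'$ is power flat.

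Since $P$ is a bounded above complex of projectives, power flatness implies that $P$ is admissible. Lemma~\ref{extend} gives the coalgebra structure, and Proposition~\ref{proj} with~\eqref{sameext} computes the cohomology. Any two projective resolutions are homotopy equivalent over $\one$, so independence follows from Theorem~\ref{invariance}.

Finally, let $P_\cC$ be the shift of a projective power flat resolution in $\cC$. It is admissible for the same reason as $P$. Lift the identity of $\one$ to $\phi:P\to P_\cC$. Composition with powers of the augmentations identifies the two maps in the hypothesis of Theorem~\ref{invariance}, in cohomology, with the identity and with~\eqref{sameext}. Hence $\g(P)$ is equivalent to $\g(P_\cC)$.
\end{proof}

\subsection{The loop bracket}

Suppose that every object of $\cC$ is flat. Generalizing a construction of Schwede~\cite{Schwede}, Hermann~\cite{Hermann} used loops in extension categories to define a bracket
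\[
\Ext^m_\cC(\one,\one)\times\Ext^n_\cC(\one,\one)\to\Ext^{m+n-1}_\cC(\one,\one)\qquad(m,n\geq1).
\]
He also defined a squaring map, which we do not consider. The bracket is preserved by exact strong monoidal functors~\cite[Introduction, Theorem~2]{Hermann}. His factorizing hypothesis always holds, by~\cite[Lemma~3.1]{VW}.

If the unit has a projective power flat resolution, then by~\cite[Sections~4 and~5]{VW} the Yoneda product and the commutator of $A_\infty$-coderivations make $\Ext^*(\one,\one)$ a Gerstenhaber algebra, whose bracket is the loop bracket up to a sign depending on degrees. We can now remove this hypothesis.

\begin{coro}\label{loop}
Let $\cC$ be an essentially small exact monoidal category whose tensor product is exact in one of its variables. Under the isomorphism of Theorem~\ref{exact}, the loop bracket is the graded commutator of $A_\infty$-coderivations, up to a sign depending on degrees. With this normalization it extends to a bracket that makes the Yoneda algebra $\Ext^*_\cC(\one,\one)$ a Gerstenhaber algebra.
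\end{coro}

\begin{proof}
Every object of $\hC$ is a cofiltered limit of flat objects, and so is flat by the proof of Theorem~\ref{exact}. Thus the loop bracket of $\hC$ is defined. The inclusion $\cC\to\hC$ is exact and strong monoidal, so the isomorphism~\eqref{sameext} preserves Yoneda products and loop brackets. By Theorem~\ref{exact}, the unit of $\hC$ has a projective power flat resolution. The result of~\cite{VW} just recalled therefore applies to $\hC$, and the corollary follows.
\end{proof}

\end{document}
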